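\documentclass[11pt,oneside]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\inv}{{-1}}
\newcommand{\dar}{\mathbin{\downarrow}}
\newcommand{\TO}{\Rightarrow}
\newcommand{\cls}[1]{\langle #1\rangle}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\cG}{\mathcal{G}}
\DeclareMathOperator{\pb}{pb}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator*{\hocolim}{hocolim}

\title{Comma spaces, Quillen's Theorem A, and $S^{-1}S$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Gurski, Johnson, and Osorno that the
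2-categorical $S^\inv S$ construction is a group completion. The proof uses a
relative form of Quillen's Theorem A for homology modulo torsion, together
with one observation about hom-categories. It needs no opfibrations, local
coefficients, or spectral sequences, and it works under weaker invertibility
hypotheses. The same bar construction also gives a short proof of their
comparison of strict pullbacks with lax comma objects.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Quillen's category $S^\inv S$ \cite{Gra76} adjoins inverses to the objects of a
symmetric monoidal groupoid $S$. When the translations of $S$ are faithful, its
classifying space is a group completion of $BS$. Quillen proves this by showing
that a projection $\rho\colon S^\inv S\to S^\inv *$ is cofibered, and then
localizing the homology spectral sequence of $\rho$.

Gurski, Johnson, and Osorno \cite{GJO21} extend both the construction and the
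argument to permutative Gray monoids, which are strict models for symmetric
monoidal bicategories. In dimension two the argument becomes long. It requires
a comparison theorem for 2-categorical opfibrations, a spectral sequence built
from orientals, and a verification by pasting diagrams that $\rho$ is an
opfibration. In this paper we prove their main theorem without these three
steps. The following statement combines Theorems~\ref{thm:pgm}
and~\ref{thm:technical} below.

\begin{thm}\label{thm:main}
For every permutative Gray monoid $S$, the 2-category $S^\inv S$ is a
permutative Gray monoid and $i\colon S\to S^\inv S$ is a strict symmetric
monoidal 2-functor. Moreover:
\begin{enumerate}
\item $B(S^\inv S)$ is grouplike.
\item If $S$ has invertible 2-cells, faithful 1-cells, and faithful
translations, then $Bi$ is a group completion. In particular this holds when
$S$ is a 2-groupoid with faithful translations.
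\end{enumerate}
\end{thm}

\subsection{Group completion by way of Theorem A}

As in \cite{Gra76,GJO21}, part (2) is the case $X=S$ of a statement about
actions, which we prove as Theorem~\ref{thm:technical}.

\begin{thm}\label{thm:intro-action}
Let $S$ be as in Theorem~\ref{thm:main}\,(2), acting on a 2-category $X$. With
coefficients in any abelian group, $i\colon X\to S^\inv X$ induces an
isomorphism
\[
(\pi_0S)^\inv H_*(BX)\xrightarrow{\ \cong\ }H_*(B(S^\inv X)).
\]
\end{thm}

\noindent In \cite{GJO21} the 1-cells of $S$ and the 2-cells of $X$ are also
required to be invertible.

The idea is to regard $i$ as a map over $S^\inv *$ and to compare the comma
spaces of $X$ and $S^\inv X$ over each object $b$ of the base. Both have the
homotopy type of $BX$, and on homology the comparison is multiplication by $b$.
Its kernel and cokernel are therefore killed by $b$. The usual proof of
Theorem A shows that the property of having torsion kernel and cokernel passes
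from the comma spaces to $i$ itself.

To identify the comma spaces we need only one fact about $S^\inv X$: the
2-cells lying over a given 2-cell of $S^\inv *$ are parametrized by 2-cells of
$X$ (Lemma~\ref{lem:rigid}). We never choose lifts coherently, so there is no
coherence to check.

\subsection{Pullbacks and lax comma objects}

The comparison theorem of \cite{GJO21} plays no part in this argument. It does,
however, follow quickly from the same bar construction, and we prove it as
Theorem~\ref{thm:pullback}.

\begin{thm}\label{thm:intro-pullback}
Let $P\colon K\to L$ be an opfibration of 2-categories, where $L$ has
invertible 2-cells. For any 2-functor $F\colon J\to L$, the inclusion of the
strict pullback $\pb(P,F)$ in the lax comma object $P\dar F$ is a homotopy
equivalence on classifying spaces.
\end{thm}

\subsection{Relation to earlier work}

The construction of $S^\inv X$ and the formulas of Section~\ref{sec:construction}
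are those of \cite{GJO21}. We include the verifications so as to depend on no
result of that paper. The projection $\rho$, the role of the unit object in its
base, and the use of faithful translations to rule out automorphisms all come
from Quillen's argument \cite{Gra76}, and appear in dimension two in
\cite{GJO21}. The biadjunction behind our proof of
Theorem~\ref{thm:intro-pullback} is mentioned in \cite[Section 2.4]{GJO21}.

Our comma spaces are two-sided bar constructions of the kind that Quillen used
to prove Theorem A \cite{Qui73}; see \cite{BC03} for 2-categories and
\cite{ERW19} for topological categories. The relative form of Theorem A is due
to Grothendieck \cite{Mal05}, and Chiche \cite{Chi15} proved a 2-categorical
version. Proofs of group completion through homology fibrations, or homological
forms of Theorem B, go back to McDuff and Segal \cite{MS76}; see also
\cite{MN18}. What we add is that relative Theorem A, read modulo torsion, is
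enough, and that its hypothesis can be checked on hom-categories.

The closest later work is by Lehner \cite{Leh24}. Using straightening, he
constructs an $\infty$-categorical $S^\inv S$ for $E_n$-monoids and shows that
it realizes the group completion when $n\ge2$. To reach Theorem~\ref{thm:main}
by that route one must also compare the explicit 2-category with his
$\infty$-category. We use neither that result nor any other group completion
theorem.

\subsection*{Outline}

Section~\ref{sec:comma} introduces comma spaces and proves
Theorem~\ref{thm:intro-pullback}. Section~\ref{sec:torsion} proves relative
Theorem A modulo torsion. Section~\ref{sec:SinvS} recalls permutative Gray
monoids, constructs $S^\inv X$, and proves Theorems~\ref{thm:main}
and~\ref{thm:intro-action}. A reader who already knows the construction needs
only Sections~\ref{sec:comma-spaces}, \ref{sec:torsion},
and~\ref{sec:projection}.

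\section{Comma spaces and Quillen's Theorem A}\label{sec:comma}

We fix conventions in Section~\ref{sec:conventions} and set up the bar
construction in Section~\ref{sec:comma-spaces}. Section~\ref{sec:pullbacks}
applies it to opfibrations and is not used afterwards.

\subsection{Conventions}\label{sec:conventions}

All 2-categories are small. The symbol $\circ$ denotes composition of 1-cells
and vertical composition of 2-cells, and $*$ denotes whiskering. We write $N$
for the nerve of a category. For a 2-category $K$, let $K_n$ be the category
with the same objects and with hom-sets $N_nK(k,k')$. The \emph{classifying
space} $BK$ is the simplicial set with $(BK)_n=N_nK_n$, that is, the diagonal
of the double nerve. Its realization is naturally homotopy equivalent to that
of the normal oplax nerve used in \cite{GJO21}; see \cite{BC03,CCG10}. We use
three standard facts.
\begin{itemize}
\item[(F1)] A map of bisimplicial sets which is a weak equivalence in each
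degree of one variable is a weak equivalence on diagonals
\cite[Section IV.1]{GJ99}.
\item[(F2)] The chain complex of the diagonal of a bisimplicial set is
naturally chain homotopy equivalent to the total complex of its double complex
\cite[Section IV.2]{GJ99}.
\item[(F3)] 2-functors related by a lax transformation induce homotopic maps of
classifying spaces \cite[Section 2]{Ceg11}. In particular, a functor with an
adjoint is a weak equivalence on nerves, and a category with an initial or
terminal object has contractible nerve.
\end{itemize}

\subsection{Comma spaces}\label{sec:comma-spaces}

A \emph{diagram} $Q$ on a 2-category $K$ consists of simplicial sets $Q(k)$
with associative and unital maps $Q(k)\times NK(k,k')\to Q(k')$. Its homotopy
colimit is the diagonal of the bar construction
\begin{equation}\label{eq:bar}
[p]\longmapsto\coprod_{k_0,\dots,k_p}
Q(k_0)\times NK(k_0,k_1)\times\dots\times NK(k_{p-1},k_p).
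\end{equation}
Contravariant diagrams are treated dually. By (F1), homotopy colimits preserve
objectwise weak equivalences. In particular, if every $Q(k)$ is contractible
then the projection $\hocolim Q\to BK$ is a weak equivalence.

\begin{defn}
The \emph{comma space} $[u\dar v]$ of 2-functors $u\colon A\to K$ and
$v\colon A'\to K$ is the simplicial set whose $n$-simplices are the triples
\[
\bigl(a_0\to\dots\to a_n,\quad ua_n\to va'_0,\quad a'_0\to\dots\to a'_n\bigr)
\]
of chains in $A_n$, $K_n$, and $A'_n$. Its simplicial structure is that of the
two-sided bar construction. Thus, regarding objects of $K$ as 2-functors
$*\to K$, we have $[k\dar k']=NK(k,k')$ and
\begin{equation}\label{eq:fubini}
\hocolim_{a\in A^{\mathrm{op}}}\,[ua\dar v]\;=\;[u\dar v]\;=\;
\hocolim_{a'\in A'}\,[u\dar va'].
\end{equation}
We write $\pr_1$ and $\pr_2$ for the projections to $BA$ and $BA'$.
\end{defn}

\begin{lem}\label{lem:yoneda}
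The spaces $[k\dar 1_K]$ and $[1_K\dar k]$ are contractible. The projections
$\pr_1\colon[u\dar 1_K]\to BA$ and $\pr_2\colon[1_K\dar v]\to BA'$ are weak
equivalences.
\end{lem}

\begin{proof}
The space $[k\dar1_K]$ is the diagonal of $[m]\mapsto N(k\dar K_m)$, and each
category $k\dar K_m$ has an initial object. The case of $[1_K\dar k]$ is dual.
The second statement follows by \eqref{eq:fubini}.
\end{proof}

We record two forms of Theorem A. The proofs are Quillen's \cite{Qui73}.

\begin{lem}\label{lem:A}\leavevmode
\begin{enumerate}
\item If $u\colon A\to K$ is a 2-functor and each $[k\dar u]$ is contractible,
then $Bu$ is a weak equivalence.
\item Let $\cG$ be a category and $\pi\colon Z\to N\cG$ a map of simplicial
sets. If $f\dar Z=N(f\dar\cG)\times_{N\cG}Z$ is contractible for each object
$f$ of $\cG$, then $\pi$ is a weak equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By \eqref{eq:fubini}, $\pr_1\colon[1_K\dar u]\to BK$ is a weak equivalence.
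The map $[1_A\dar1_A]\to[1_K\dar u]$ induced by $u$ commutes with $\pr_2$, so
it is a weak equivalence by Lemma~\ref{lem:yoneda}. The composite of these two
maps is $Bu\circ\pr_1$, and Lemma~\ref{lem:yoneda} applies once more.

(2) Let $W(Z)_{p,q}$ be the set of pairs consisting of $z\in Z_q$ and a chain
$f_0\to\dots\to f_p\to\pi(z)_0$ in $\cG$. For fixed $q$, the fibers of
$W(Z)\to Z$ are the contractible nerves $N(\cG\dar\pi(z)_0)$. The same holds
with $N\cG$ in place of $Z$. For fixed $p$, the map $W(Z)\to W(N\cG)$ is a
disjoint union of maps $f_p\dar Z\to N(f_p\dar\cG)$ between contractible
spaces. Now apply (F1).
\end{proof}

\subsection{Strict pullbacks along opfibrations}\label{sec:pullbacks}

Let $P\colon K\to L$ and $F\colon J\to L$ be 2-functors. The \emph{lax comma
object} $P\dar F$ has objects $[x,f,z]$ with $f\colon Px\to Fz$. Its 1-cells
$[u,\alpha,t]\colon[x,f,z]\to[x',f',z']$ consist of $u\colon x\to x'$,
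$t\colon z\to z'$, and $\alpha\colon Ft\circ f\TO f'\circ Pu$. Its 2-cells are
the pairs of 2-cells $u\TO u'$ and $t\TO t'$ compatible with $\alpha$ and
$\alpha'$. The strict pullback is included by $\iota(x,z)=[x,1,z]$.

For $h\colon x\to\hat x$ and $y$ in $K$, let $I_y$ be the category of triples
$(u,\alpha,r)$, where $u\colon x\to y$, $r\colon P\hat x\to Py$, and
$\alpha\colon r\circ Ph\TO Pu$ is invertible. Its morphisms are compatible
pairs of 2-cells. The 1-cell $h$ is \emph{opcartesian} if each functor
\begin{equation}\label{eq:opcart}
K(\hat x,y)\to I_y,\qquad v\mapsto(v\circ h,1,Pv)
\end{equation}
is an equivalence; this is the bipullback form of the definition
\cite[Proposition 3.1.2]{Buc14}. The 2-functor $P$ is an \emph{opfibration} if
every 1-cell with source $Px$ is the image of an opcartesian 1-cell with source
$x$, the functors induced by $P$ on hom-categories are fibrations, and
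cartesian 2-cells are closed under horizontal composition. We will not need the
last condition.

\begin{thm}\label{thm:pullback}
If $P$ is an opfibration and the 2-cells of $L$ are invertible, then
$\iota\colon\pb(P,F)\to P\dar F$ is a weak equivalence on classifying spaces.
\end{thm}

\begin{proof}
Fix $d=[x,f,z]$ and an opcartesian $h\colon x\to\hat x$ with $Ph=f$. Composing
with $[h,1,1]\colon d\to\iota(\hat x,z)$ gives functors
\begin{equation}\label{eq:unit}
\pb(P,F)\bigl((\hat x,z),(y,w)\bigr)\to(P\dar F)\bigl(d,\iota(y,w)\bigr),
\qquad(v,t)\mapsto[v\circ h,1,t],
\end{equation}
2-natural in $(y,w)$. View \eqref{eq:opcart} as a functor over $L(Fz,Fw)$.
Since the 2-cells of $L$ are invertible, \eqref{eq:unit} is its pullback along
$F\colon J(z,w)\to L(Fz,Fw)$. Hence \eqref{eq:unit} is fully faithful.

Given $[u,\alpha,t]$, choose an isomorphism
$(v\circ h,1,Pv)\cong(u,\alpha,Ft)$ in $I_y$. Its last component $Pv\cong Ft$
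lifts to an isomorphism $v\cong v'$, because $P$ is a fibration on
hom-categories. Replacing $v$ by $v'$ makes the last component an identity. So
\eqref{eq:unit} is also essentially surjective.

Taking homotopy colimits over $(y,w)$ shows that $[d\dar\iota]$ is weakly
equivalent to $[(\hat x,z)\dar1]$, which is contractible. Apply
Lemma~\ref{lem:A}\,(1).
\end{proof}

\section{Theorem A modulo torsion}\label{sec:torsion}

This section contains the homological part of the argument. We fix a monoid
$M$, not necessarily commutative, and write $H_*$ for homology with
coefficients in a fixed abelian group.

\begin{defn}
An $M$-module is \emph{torsion} if each of its elements is killed by some
element of $M$. An equivariant map of simplicial $M$-sets is an
\emph{$M$-equivalence} if the induced map on $H_*$ has torsion kernel and
cokernel.
\end{defn}

Torsion modules are closed under submodules, quotients, extensions, and
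directed unions. They are therefore closed under direct sums and directed
colimits. It follows that a map is an $M$-equivalence exactly when its mapping
cone has torsion homology, and that disjoint unions of $M$-equivalences are
$M$-equivalences.

\begin{lem}\label{lem:realization}
An equivariant map of bisimplicial $M$-sets which is an $M$-equivalence in each
degree $p$ of one variable is an $M$-equivalence on diagonals.
\end{lem}

\begin{proof}
By (F2) we may work with the cone of the map of total complexes. Filter it by
$p$. The successive quotients are shifts of the cones of the maps in degree
$p$, so they have torsion homology. By the long exact sequences so does each
stage of the filtration, and hence so does the union.
\end{proof}

\begin{prop}\label{prop:relative-A}
Let $A\xrightarrow{u}C\xrightarrow{\rho}E$ be equivariant 2-functors between
2-categories on which $M$ acts by 2-functors, the action on $E$ being trivial.
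If $[\rho u\dar b]\to[\rho\dar b]$ is an $M$-equivalence for every object $b$
of $E$, then $Bu$ is an $M$-equivalence.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:yoneda} it suffices to consider
$[\rho u\dar1_E]\to[\rho\dar1_E]$. By \eqref{eq:fubini} this is the homotopy
colimit of the given maps. In each degree of \eqref{eq:bar} it is a disjoint
union of products $g\times1_Z$, where $g$ is one of the given maps and $M$ acts
trivially on $Z$. Such a product is the diagonal of
$[m]\mapsto\coprod_{Z_m}g$. Apply Lemma~\ref{lem:realization} twice.
\end{proof}

\section{The 2-category \texorpdfstring{$S^\inv S$}{S-1S}}\label{sec:SinvS}

Section~\ref{sec:pgm} lists the rules for computing in a permutative Gray
monoid. Section~\ref{sec:construction} constructs $S^\inv X$ and the sum on
$S^\inv S$, with no invertibility or faithfulness assumptions.
Section~\ref{sec:projection} proves the group completion theorem.

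\subsection{Permutative Gray monoids and their actions}\label{sec:pgm}

A \emph{Gray monoid} $(S,\oplus,e)$ is a monoid for the pseudo Gray tensor
product of 2-categories, and an action on $Y$ is an associative and unital
2-functor $S\otimes Y\to Y$; see \cite[Chapter 3]{Gur13}. We write both
operations as juxtaposition, which binds more tightly than $\circ$ and $*$.
Concretely, an action consists of 2-functors $s(-)$ and $(-)y$ which agree on
objects and are strictly associative and unital, together with invertible
\emph{interchangers}
\[
\Sigma_{q,f}\colon qz\circ tf\TO t'f\circ qy
\qquad(q\colon t\to t'\text{ in }S,\quad f\colon y\to z\text{ in }Y)
\]
subject to the following axioms. The case $Y=S$ describes the Gray monoid
itself.
\begin{itemize}
\item[(G1)] $\Sigma_{q,f}$ is natural with respect to 2-cells in each argument.
\item[(G2)] In each argument, $\Sigma$ takes identities to identities and
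composites to pastings.
\item[(G3)] $u\Sigma_{q,f}=\Sigma_{uq,f}$, \ $\Sigma_{qs,f}=\Sigma_{q,sf}$, \ and
\ $\Sigma_{q,py}=\Sigma_{q,p}y$.
\end{itemize}
A \emph{permutative Gray monoid} has in addition 1-cells
$\beta_{s,t}\colon st\to ts$ satisfying the following.
\begin{itemize}
\item[(P1)] $\beta_{t,s}\circ\beta_{s,t}=1$ and
$\beta_{s,tu}=t\beta_{s,u}\circ\beta_{s,t}u$. (Hence $\beta_{e,s}=1$.)
\item[(P2)] $\beta$ is 2-natural in each variable, and
$\beta*\Sigma_{p,q}=\Sigma_{q,p}^\inv*\beta$.
\item[(P3)] An interchanger is an identity if one of its arguments is a
component of $\beta$.
\end{itemize}
In the usual formulation (P3) is a consequence of the hexagon axiom
\cite[Proposition 3.42]{GJO17}. Following \cite{GJO21}, an \emph{action} of a
permutative Gray monoid must also satisfy (P3), that is, $\Sigma_{\beta,f}=1$
for each 1-cell $f$ of $Y$. A \emph{strict functor} is a 2-functor preserving
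all of this structure.

Call a composite of 1-cells of the form $u\beta_{s,t}y$ a \emph{shuffle}. The
axioms give three rules, which we use without further comment.
\begin{itemize}
\item A shuffle of a formal word is determined by its permutation, as in a
permutative category.
\item An interchanger with a shuffle as an argument is an identity.
\item Shuffles commute strictly with 1-cells, 2-cells, and interchangers
applied to the letters of the word. An interchanger is inverted if its two
arguments change order.
\end{itemize}
The last rule reduces to a single transposition, where it follows from (P2),
(P3), and (G1)--(G3). For example,
\begin{equation}\label{eq:slide}
\beta_{t',v}z*\Sigma_{q,vf}=\Sigma_{\beta_{t',v}\circ qv,\,f}
=\Sigma_{vq\circ\beta_{t,v},\,f}=v\Sigma_{q,f}*\beta_{t,v}y .
\end{equation}

\begin{defn}
We say that $S$ has \emph{faithful translations} if each 2-functor $a(-)$ is
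faithful on hom-categories. By (P2), the same is then true of each $(-)a$. We
say that $S$ has \emph{faithful 1-cells} if each whiskering functor
$\alpha*(-)$ is faithful. A \emph{2-groupoid} has invertible 2-cells and its
1-cells are equivalences, so its 1-cells are faithful.
\end{defn}

The sum makes $BS$ a homotopy associative and homotopy commutative $H$-space,
and strict functors induce $H$-maps. Such a space is \emph{grouplike} if its
monoid of components is a group. An $H$-map $U\to V$ is a \emph{group
completion} if it exhibits $\pi_0V$ as the Grothendieck group of $\pi_0U$ and
$H_*(V;k)$ as $(\pi_0U)^\inv H_*(U;k)$ for every commutative ring $k$.

\subsection{Construction of \texorpdfstring{$S^\inv X$}{S-1X}}
\label{sec:construction}

Let a permutative Gray monoid $S$ act on a 2-category $X$. Then $T=S\times S$
is a permutative Gray monoid acting coordinatewise on $Y=S\times X$. We
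identify each cell of $S$ with its diagonal image in $T$.

\begin{defn}[{\cite[Section 4.2]{GJO21}}]
The objects of $S^\inv X$ are those of $Y$. A 1-cell $y\to z$ is a pair $(s,f)$
with $s\in S$ and $f\colon sy\to z$. A 2-cell $(s,f)\TO(s',f')$ is a class
$\cls{p,F}$ of pairs, with $p\colon s\to s'$ in $S$ and
$F\colon f\TO f'\circ py$ in $Y$, under the relation
\begin{equation}\label{eq:relation}
(p,F)\sim\bigl(p_1,(f'*\Theta y)\circ F\bigr)
\qquad\text{for invertible }\Theta\colon p\TO p_1\text{ in }S.
\end{equation}
The identities are $(e,1)$ and $\cls{1,1}$. For
$\cls{q,G}\colon(t,g)\TO(t',g')$, composites and whiskerings are given by
\begin{align*}
(t,g)\circ(s,f)&=(ts,\,g\circ tf),&
\cls{p',F'}\circ\cls{p,F}&=\cls{p'\circ p,\,(F'*py)\circ F},\\
(t,g)*\cls{p,F}&=\cls{tp,\,g*tF},&
\cls{q,G}*(s,f)&=\cls{qs,\,(g'*\Sigma_{q,f})\circ(G*tf)}.
\end{align*}
\end{defn}

\begin{prop}
These data form a 2-category.
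\end{prop}

\begin{proof}
The first three operations respect \eqref{eq:relation} and are associative and
unital, and left whiskering is functorial, because $s(-)$ and $(-)y$ are
strictly associative 2-functors. Right whiskering respects \eqref{eq:relation}
by (G1) and is functorial by (G2). It is unital and associative, and commutes
with left whiskering, by (G2) and (G3).

It remains to check the interchange law. The two horizontal composites of
$\cls{q,G}$ and $\cls{p,F}$ are
\begin{gather*}
\cls{qs'\circ tp,\ (g'*\Sigma_{q,f'}*tpy)\circ(g'*qz*tF)\circ(G*tf)},\\
\cls{t'p\circ qs,\ (g'*t'F*qsy)\circ(g'*\Sigma_{q,f})\circ(G*tf)}.
\end{gather*}
Apply \eqref{eq:relation} to the first with $\Theta=\Sigma_{q,p}$. This
replaces $\Sigma_{q,f'}*tpy$ by $\Sigma_{q,f'\circ py}$, and then (G1) for $F$
gives the second.
\end{proof}

\begin{lem}\label{lem:translations}
For each object $v$ of $T$, the formulas
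\[
L_vy=vy,\qquad L_v(s,f)=(s,\,vf\circ\beta_{s,v}y),\qquad
L_v\cls{p,F}=\cls{p,\,vF*\beta_{s,v}y}
\]
define a 2-functor $S^\inv X\to S^\inv X$. We have $L_e=1$ and
$L_vL_w=L_{vw}$. For $t\in S$ there is a lax transformation $1\TO L_{(t,t)}$.
\end{lem}

\begin{proof}
By (P2), $L_v$ is well defined and functorial on hom-categories. Moving
shuffles to the right gives
\[
L_v(t,g)\circ L_v(s,f)
=(ts,\ vg\circ vtf\circ\beta_{t,v}sy\circ t\beta_{s,v}y)
=L_v(ts,\,g\circ tf).
\]
The same calculation with $F$ in place of $f$ handles left whiskering. For
right whiskering one also uses
$\Sigma_{q,\,vf\circ\beta_{s,v}y}=\Sigma_{q,vf}*t\beta_{s,v}y$ and
\eqref{eq:slide}. Preservation of identities and the equations $L_e=1$ and
$L_vL_w=L_{vw}$ follow from (P1).

The transformation has components $(t,1)\colon y\to ty$. Its 2-cell at $(s,f)$
is
\[
\cls{\beta_{s,t},1}\colon(st,\,tf\circ\beta_{s,t}y)\TO(ts,\,tf),
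\]
which is an identity when $s=e$. Both sides of the naturality equation for
$\cls{p,F}$ equal $\cls{tp\circ\beta_{s,t},\,tF*\beta_{s,t}y}$. The 2-cells at
$(s,f)$ and $(u,g)$ paste to
$\cls{\beta_{u,t}s\circ u\beta_{s,t},1}=\cls{\beta_{us,t},1}$, as required.
\end{proof}

\begin{cor}\label{cor:invertible}
The 2-functors $\tau_t=L_{(e,t)}$ define an action of the monoid $\ob S$ on
$S^\inv X$. They induce commuting automorphisms of $H_*(B(S^\inv X))$.
\end{cor}

\begin{proof}
We have $\tau_sL_{(t,e)}=L_{(t,s)}=L_{(t,e)}\tau_s$. Taking $s=t$ and using
(F3) shows that $L_{(t,e)}$ is inverse to $\tau_t$ on homology. Thus on
homology each $\tau_s$ commutes with $\tau_t^\inv$, and so with $\tau_t$.
\end{proof}

\begin{notn}\label{notn:j}
In coordinates, we write the cells of $S^\inv X$ as $(a,x)$, $(s,\alpha,\phi)$,
and $\cls{p,A,F}$. Dropping the $X$-coordinate defines a 2-functor
$\rho\colon S^\inv X\to S^\inv *$. For $b\in S$, define the 2-functor
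$j_b\colon X\to S^\inv X$ by
\[
x\mapsto(b,x),\qquad\phi\mapsto(e,1,\phi),\qquad F\mapsto\cls{1,1,F},
\]
and put $i=j_e$. Then $\rho j_b$ is constant at $b$. Since $\beta_{e,t}=1$, we
have $\tau_t\circ j_b=j_b\circ t(-)$ and $\rho\circ\tau_t=\rho$.
\end{notn}

\begin{thm}\label{thm:pgm}
The 2-category $S^\inv S$ is a permutative Gray monoid, $i$ is a strict
functor, and $B(S^\inv S)$ is grouplike.
\end{thm}

\begin{proof}
Here $Y=T$. Let $y\oplus(-)$ be $L_y$. Let $(-)\oplus y'$ be the 2-functor
given by $y\mapsto yy'$, $(s,f)\mapsto(s,fy')$, and
$\cls{p,F}\mapsto\cls{p,Fy'}$. These are strictly associative and unital, by
Lemma~\ref{lem:translations} and inspection. The symmetry is
$(e,\beta_{y,y'})$.

Below, $\omega$ denotes in each formula the shuffle with the required source
and target words. For $\xi=(s,f)\colon y\to z$ and
$\xi'=(s',f')\colon y'\to z'$ we have
\begin{align*}
(\xi\oplus z')\circ(y\oplus\xi')&=(ss',\ fz'\circ syf'\circ\omega),\\
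(z\oplus\xi')\circ(\xi\oplus y')&=(s's,\ zf'\circ fs'y'\circ\omega).
\end{align*}
Define $\Sigma_{\xi,\xi'}=\cls{\beta_{s,s'},\,\Sigma_{f,f'}*\omega}$. It is
invertible because both of its entries are strictly invertible.

The assignment $f\mapsto(e,f)$, $F\mapsto\cls{1,F}$ is a 2-functor
$T\to S^\inv S$ preserving sums, interchangers, and symmetries. This gives
(P1), and shows that $i$ preserves all the structure.

For (P2), both $(e,\beta)*(\cls{p,F}\oplus y')$ and
$(y'\oplus\cls{p,F})*(e,\beta)$ equal $\cls{p,\,y'F*\beta_{sy,y'}}$. The same
calculation applies to 1-cells, and naturality in the other variable follows
from (P1). Both $(e,\beta)*\Sigma_{\xi,\xi'}$ and
$\Sigma_{\xi',\xi}^\inv*(e,\beta)$ equal
$\cls{\beta_{s,s'},\,\Sigma_{f',f}^\inv*\omega}$. By (P2), it now suffices to
check (G1), (G2), and (P3) in the first argument.

For (G1), take $\cls{p,F}\colon\xi\TO(s_1,f_1)$. The two sides are
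\begin{gather*}
\cls{\beta_{s_1,s'}\circ ps',\
(\Sigma_{f_1\circ py,\,f'}\circ(Fz'*syf'))*\omega},\\
\cls{s'p\circ\beta_{s,s'},\ ((zf'*Fs'y')\circ\Sigma_{f,f'})*\omega},
\end{gather*}
and these agree by (P2) and (G1) in $T$. For (G2), take $\zeta=(t,g)$ with
source $z$. The pasting of $\Sigma_{\xi,\xi'}$ and $\Sigma_{\zeta,\xi'}$ is
\[
\cls{\beta_{t,s'}s\circ t\beta_{s,s'},\
((\Sigma_{g,f'}*tfs'y')\circ(gz'*\Sigma_{tf,f'}))*\omega}
=\cls{\beta_{ts,s'},\,\Sigma_{g\circ tf,\,f'}*\omega}
=\Sigma_{\zeta\circ\xi,\,\xi'}.
\]
If $s=e$ then $\Sigma_{\xi,\xi'}=\cls{1,\Sigma_{f,f'}*\omega}$. This gives (P3)
and the unit part of (G2). In the three equations of (G3), with an object $v$
inserted on the left, in the middle, or on the right, both sides equal
$\cls{\beta_{s,s'},\,\Sigma*\omega}$, where $\Sigma$ is $\Sigma_{vf,f'}$,
$\Sigma_{fv,f'}$, or $\Sigma_{f,f'v}$ respectively.

Finally, $(ax,1,\beta_{a,x})$ is a 1-cell from $(e,e)$ to
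$(ax,xa)=(a,x)\oplus(x,a)$. So the monoid of components is a group.
\end{proof}

\subsection{The group completion theorem}\label{sec:projection}

For the rest of the paper, $S$ has invertible 2-cells, faithful 1-cells, and
faithful translations. We abbreviate $C=S^\inv X$ and $E=S^\inv *$. These
hypotheses enter only through the next two lemmas.

\begin{lem}\label{lem:terminal}
The object $(b,1)$ is terminal in the category $E(e,b)$.
\end{lem}

\begin{proof}
A morphism $(s,\alpha)\to(b,1)$ is a class $\cls{p,A}$ with
$A\colon\alpha\TO p$. One such class is $\cls{\alpha,1}$. Taking $\Theta=A$ in
\eqref{eq:relation} shows that it is the only one.
\end{proof}

\begin{lem}\label{lem:rigid}
Let $(s,\alpha,\phi)$ and $(s',\alpha',\phi')$ be parallel 1-cells of $C$ with
source $(a,x)$, and let $(p,A)$ represent a 2-cell
$(s,\alpha)\TO(s',\alpha')$ of $E$. Then $F\mapsto\cls{p,A,F}$ is a bijection
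from the 2-cells $\phi\TO\phi'\circ px$ of $X$ to the 2-cells
$(s,\alpha,\phi)\TO(s',\alpha',\phi')$ lying over $\cls{p,A}$.
\end{lem}

\begin{proof}
By \eqref{eq:relation}, any 2-cell over $\cls{p,A}$ has a representative
beginning with $(p,A)$. Suppose that $\Theta\colon p\TO p$ relates $(p,A,F)$ to
$(p,A,F')$. Then $(\alpha'*\Theta a)\circ A=A$. We cancel in turn the
invertible 2-cell $A$, the faithful 1-cell $\alpha'$, and the faithful
translation by $a$. This gives $\Theta=1$, so $F=F'$.
\end{proof}

\begin{prop}\label{prop:key}
For objects $c=(a,x)$ of $C$ and $b$ of $E$, the map
$[c\dar j_b]\to NE(a,b)$ induced by $\rho$ is a weak equivalence.
\end{prop}

\begin{proof}
We apply Lemma~\ref{lem:A}\,(2) with $\cG=E(a,b)$. Fix an object
$f=(s,\alpha)$ of $\cG$. For $x'\in X$, let $\rho_{x'}$ be the functor
$C(c,j_bx')\to\cG$ given by $\rho$. Since $\rho j_b$ is constant, the pullback
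to be considered is
\[
f\dar[c\dar j_b]=\hocolim_{x'\in X}N(f\dar\rho_{x'}).
\]
Composition with $(s,\alpha,1)\colon c\to j_b(sx)$ gives functors
\[
X(sx,x')\to f\dar\rho_{x'},\qquad\phi\mapsto\bigl((s,\alpha,\phi),1_f\bigr),
\]
2-natural in $x'$. By Lemma~\ref{lem:rigid}, the morphisms from
$((s,\alpha,\phi),1_f)$ to an object $((s',\alpha',\phi'),\cls{p,A})$
correspond to the 2-cells $\phi\TO\phi'\circ px$, and this correspondence is
natural in $\phi$. So each of these functors has a right adjoint and is a weak
equivalence on nerves. Hence the pullback is weakly equivalent to
$\hocolim_{x'}NX(sx,x')=[sx\dar1_X]$, which is contractible by
Lemma~\ref{lem:yoneda}.
\end{proof}

A 1-cell $p\colon s\to s'$ of $S$ gives a lax transformation $s(-)\TO s'(-)$ of
2-functors on $X$, with components $px$ and 2-cells $\Sigma_{p,\phi}^\inv$. By
(F3), the monoid $\ob S$ therefore acts on $H_*(BX)$ through the commutative
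monoid $\pi_0S=\pi_0BS$.

\begin{thm}\label{thm:technical}
Let $S$ be a permutative Gray monoid with invertible 2-cells, faithful 1-cells,
and faithful translations, acting on a 2-category $X$. With coefficients in any
abelian group, $i$ induces an isomorphism
\[
(\pi_0S)^\inv H_*(BX)\xrightarrow{\ \cong\ }H_*(B(S^\inv X)).
\]
For $X=S$, the map $Bi$ is a group completion.
\end{thm}

\begin{proof}
Let $M=\ob S$ act on $X$ by the given action, on $C$ by the $\tau_t$, and
trivially on $E$. The 2-functors $j_b$ and $\rho$ are equivariant
(Notation~\ref{notn:j}). We show that $Bi$ is an $M$-equivalence by checking
the hypothesis of Proposition~\ref{prop:relative-A}.

Fix $b$. The 1-cells $(b,1,1)\colon(e,x)\to(b,bx)$ form a 2-natural
transformation $i\TO j_b\circ b(-)$. This defines the map $w$ in the diagram
\[
\begin{tikzcd}
{[1_X\dar1_X]}\ar[r,"w"]&{[i\dar j_b]}\ar[r]\ar[d,"\simeq"']
&{[1_C\dar j_b]}\ar[r,"\pr_2","\simeq"']\ar[d,"\simeq"]&BX\\
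&{[\rho i\dar b]}\ar[r]&{[\rho\dar b].}&
\end{tikzcd}
\]
Explicitly, $w$ keeps the first chain, sends the middle arrow $\phi$ to
$(b,1,b\phi)$, and applies $b(-)$ to the last chain. The square commutes, and
all maps other than $w$ are equivariant. The vertical maps are induced by
$\rho$; they are weak equivalences by Proposition~\ref{prop:key} and
\eqref{eq:fubini}. The map $\pr_2$ is a weak equivalence by
Lemma~\ref{lem:yoneda}.

Since $\rho i$ is constant, $[\rho i\dar b]=BX\times NE(e,b)$. By
Lemma~\ref{lem:terminal}, $\pr_1\colon[i\dar j_b]\to BX$ is therefore a weak
equivalence. Both projections of $[1_X\dar1_X]$ are equivariant weak
equivalences, and $\pr_1\circ w=\pr_1$. So $w$ induces an $M$-linear
isomorphism on homology.

The composite of the top row is $\pr_2$ followed by translation by $b$. Thus,
up to $M$-linear isomorphisms, the bottom map induces multiplication by $b$ on
$H_*(BX)$. Its kernel and cokernel are killed by $b$, so the bottom map is an
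$M$-equivalence. By Proposition~\ref{prop:relative-A}, so is $Bi$.

The elements of $M$ act by commuting operators on $H_*(BX)$ and on $H_*(BC)$,
so we may invert them. This is an exact operation which annihilates torsion
modules. It turns $H_*(BX)$ into $(\pi_0S)^\inv H_*(BX)$, and it leaves
$H_*(BC)$ unchanged by Corollary~\ref{cor:invertible}. This gives the
isomorphism.

When $X=S$, the map $Bi$ is an $H$-map by Theorem~\ref{thm:pgm}, and $\tau_t$
is the sum with $i(t)$. So the isomorphism is the homological condition for a
group completion. In degree zero with integer coefficients, it says that the
homomorphism from the Grothendieck group of $\pi_0S$ to $\pi_0B(S^\inv S)$
induces an isomorphism of free abelian groups. That homomorphism is therefore
bijective.
\end{proof}

\begin{rmk}
The hypotheses of Theorem~\ref{thm:technical} concern only 2-cells. They hold
for every permutative category regarded as a locally discrete 2-category. In
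that case $S^\inv S$ has 2-cells indexed by morphisms $p\colon s\to s'$, and in
general it is not equivalent to Quillen's 1-category.
\end{rmk}

\end{document}
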